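# Density in energy of Lipschitz functions by a single separation argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, on a complete separable metric space with a boundedly finite measure, the Sobolev space defined by relaxation of Lipschitz functions equals the one defined by plans with barycenter, with the same minimal gradients. We first replace a Sobolev function and its weak upper gradient by continuous approximations. One application of the Hahn–Banach theorem then gives a small continuous correction that restores the upper gradient inequality, up to endpoint terms, along every path of the ambient space $\ell^\infty$. An infimum over paths is the required Lipschitz function. The same construction gives the density in energy of smooth cylindrical functions on weighted Banach spaces.

## 1. Statement and background

Let $(X,d)$ be a complete separable metric space and $\mu\ge0$ a Borel measure that is finite on bounded sets. Let $1<p<\infty$ and $q=p/(p-1)$. Elements of $L^p=L^p(\mu)$ are represented by Borel functions. We write $\mathrm{LIP}_{bs}(X)$ for the Lipschitz functions with bounded support, and put
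$$
\operatorname{lip}_a u(x)=\inf_{r>0}\operatorname{Lip}(u|_{B_r(x)}),
\qquad
\int_\gamma g=\int_0^1 g(\gamma_t)|\dot\gamma_t|\,dt .
$$

**The space $W^{1,p}$.** Let $\mathcal B_q(\mu)$ be the set of finite Borel measures $\pi\geq 0$ on $C([0,1];X)$, concentrated on Lipschitz curves, for which the three measures
$$
E\mapsto\pi\{\gamma_0\in E\},\qquad
E\mapsto\pi\{\gamma_1\in E\},\qquad
E\mapsto\int\!\!\int_\gamma \mathbf 1_E\,d\pi
\tag{1}
$$
have densities in $L^q(\mu)$. The third density is the *barycenter* of $\pi$. A nonnegative $G\in L^p$ is a *weak upper gradient* of $f\in L^p$ if
$$
\int\big(f(\gamma_1)-f(\gamma_0)\big)\,d\pi\le\int\!\!\int_\gamma G\,d\pi
\qquad\text{for all }\pi\in\mathcal B_q(\mu).
\tag{2}
$$
The space $W^{1,p}(X,\mu)$ consists of the functions that have a weak upper gradient, and $|Df|_W$ is the minimal one.

**The space $H^{1,p}$.** The space $H^{1,p}(X,\mu)$ consists of the $f\in L^p$ with finite Cheeger energy
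$$
\mathrm{Ch}(f)=\inf\Big\{\liminf_n\tfrac1p\|\operatorname{lip}_a u_n\|_p^p:\ u_n\in\mathrm{LIP}_{bs}(X),\ u_n\rightharpoonup f\text{ in }L^p\Big\}.
$$
A function $G\in L^p$ is a *relaxed slope* of $f$ if $\operatorname{lip}_a u_n\rightharpoonup G'\le G$ in $L^p$ for some such sequence. The minimal relaxed slope is $|Df|_H$.

In both definitions, "minimal" can be read as least almost everywhere or as least in norm. We show that the two sets of gradients are equal, so the choice plays no role.

**Theorem A.** *We have $H^{1,p}(X,\mu)=W^{1,p}(X,\mu)$, and $|Df|_H=|Df|_W$ for every $f$ in this space. Moreover, $\mathrm{Ch}(f)=\frac1p\int|Df|_W^p\,d\mu$, and there are $u_n\in\mathrm{LIP}_{bs}(X)$ with $u_n\to f$ and $\operatorname{lip}_a u_n\to|Df|_W$ strongly in $L^p$.*

On a Banach space, a *cylindrical function* is a function $U\circ P$, where $P$ is a bounded linear map into some $\mathbb R^N$ and $U\in C_c^\infty(\mathbb R^N)$. For such a function, $\operatorname{lip}_a$ is the dual norm of the differential.

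**Theorem B.** *If $X$ is a separable Banach space and $\mu$ is finite, Theorem A remains true when $\mathrm{LIP}_{bs}(X)$ is replaced by the cylindrical functions, both in the definitions and in the statement.*

These statements contain the two main theorems of Lučić and Pasqualetto [LP, Theorems 3.4 and 3.3].

### Previous proofs

Under doubling and Poincaré assumptions, density of Lipschitz functions goes back to Cheeger [C] and Shanmugalingam [Sh]. We know of four approaches to the general case.

- Ambrosio, Gigli and Savaré [AGS] gave the first proof, formulated with test plans. It uses the Hopf–Lax semigroup, the gradient flow of the Cheeger energy, and optimal transport.
- Savaré [S] proved Theorems A and B in the wider setting of extended metric measure spaces. He uses a compactification, the minimax principle, and two representations of the dual Cheeger energy, one of them through Kantorovich–Rubinstein distances for conformal metrics.
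- Eriksson-Bique [EB] gave the most elementary argument, which also covers $p=1$. It uses infima over discrete paths, and a penalization that makes these paths converge to curves. It starts from a function having an upper gradient along *every* curve. To reach Theorem A, one must also show that functions in $W^{1,p}$ have such a representative. This is a substantial separate result [ADS, S, AILP].
- Lučić and Pasqualetto [LP] use Fenchel duality, the metric approximation property, Smirnov's decomposition of normal currents, and a tightness argument for plans.

Pasqualetto [P] later showed how to deduce Theorem B from Theorem A by means of a Lipschitz extension theorem that preserves asymptotic slopes.

### What is new

The theorems are known. Our contribution is their proof through the lemma of §2.2. We approximate first, and apply duality only to the error that the approximation creates in the upper gradient inequality. This error is a continuous function on a fixed compact space of curves, so the separating functional is already the plan we need.

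As a result, the proof uses no flow, superposition principle, transport duality, tightness estimate, discrete path, modulus or good representative. It uses no result of metric Sobolev theory, such as locality of minimal gradients. Its tools are the Hahn–Banach and Riesz theorems, the Arzelà–Ascoli theorem for real functions, and basic properties of $L^p$.

Several ingredients have precedents. The use of a compactification comes from [S]. The separation is related to the duality between modulus and plans in [ADS], and to its variant with endpoint terms in [S, AILP]. Infima over paths appear in [C, EB]. Taking the paths in a convex ambient space is a device from the study of purely unrectifiable spaces [B, A].

## 2. Proof of Theorem A

Let $G$ be a weak upper gradient of $f$, and let $\varepsilon>0$. In §§2.1–2.3 we assume that $\mu$ is finite.

### 2.1. Continuous approximations

Embed $X$ isometrically in $\ell^\infty$ by $x\mapsto(d(x,x_i)-d(x_1,x_i))_i$, where $(x_i)$ is dense in $X$. Since $X$ is complete, it is closed in $\ell^\infty$. Regard $\ell^\infty$ as a subset of the compact metrizable product space
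$$
Q=[-\infty,\infty]^{\mathbb N}.
$$
The inclusion is continuous, so functions in $C(Q)$ are bounded and norm-continuous on $\ell^\infty$.

A closed set $F\subset X$ with a dense sequence $(y^j)$ equals $\{z\in Q:\inf_j\sup_i|z_i-y^j_i|=0\}$. Hence Borel subsets of $X$ are Borel in $Q$. We view $\mu$ as a measure on $Q$, and extend $f$ and $G$ by zero.

Since $C(Q)$ is dense in $L^p$ and $\mu$ is finite, we can choose $\varphi,g\in C(Q)$ with
$$
g>0,\qquad \|\varphi-f\|_p+\|g-G\|_p<\varepsilon .
\tag{3}
$$

### 2.2. Restoring the upper gradient inequality

A *path* is a $1$-Lipschitz map $\gamma:[0,T]\to\ell^\infty$ with $0\le T<\infty$. For a path $\gamma$ and a function $h$, put
$$
D(\gamma)=\varphi(\gamma_T)-\varphi(\gamma_0)-\int_0^T g(\gamma_t)\,dt,
\qquad
Ah(\gamma)=h(\gamma_0)+h(\gamma_T)+\int_0^T h(\gamma_t)\,dt .
$$

**Lemma.** *There is $h\in C(Q)$ with $h\ge0$ and $\|h\|_p<\varepsilon$ such that $D(\gamma)\le Ah(\gamma)$ for every path $\gamma$.*

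*Proof.* Let $L=1+2\max|\varphi|/\min g$. If $T>L$ then $D(\gamma)<0$, so only paths with $T\le L$ matter.

*A compact space of curves.* Let $\Omega$ be the set of $1$-Lipschitz maps $\omega:[0,L]\to\ell^\infty$ with $\omega_0=0$. Taking coordinates identifies $\Omega$ with a countable power of the set of real $1$-Lipschitz functions on $[0,L]$ that vanish at $0$. That set is compact in the uniform norm. Hence
$$
K=Q\times\Omega\times[0,L]
$$
is compact and metrizable in the product topology.

A point $(z,\omega,T)\in K$ determines the curve $\gamma_t=z+\omega_t$, $0\le t\le T$, in $Q$. Every path with $T\le L$ arises in this way. The map $(z,\omega,t)\mapsto z+\omega_t\in Q$ is continuous, so the formulas above define $D\in C(K)$, and $Ah\in C(K)$ for every $h\in C(Q)$.

*Separation.* Suppose that the lemma is false. Then the convex set
$$
\{Ah-D:\ h\in C(Q),\ h\ge0,\ \|h\|_p<\varepsilon\}
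$$
is disjoint from the open convex cone of strictly positive functions in $C(K)$. By Hahn–Banach, some nonzero continuous linear functional is nonpositive on this set and nonnegative on the cone. By the Riesz theorem it is, after normalization, a probability measure $\pi$ on $K$.

Put $c=\int D\,d\pi$. Define a finite measure $\sigma$ on $Q$ by $\int h\,d\sigma=\int Ah\,d\pi$ for Borel $h\ge0$. The separation says that
$$
\int h\,d\sigma\le c\qquad\text{whenever }h\in C(Q),\ h\ge0,\ \|h\|_p<\varepsilon .
$$
By scaling, $|\int h\,d\sigma|\le(c/\varepsilon)\|h\|_p$ for all $h\in C(Q)$. Since $(L^p)^*=L^q$, it follows that
$$
\sigma=w\mu\qquad\text{with}\qquad\varepsilon\|w\|_q\le c .
\tag{4}
$$
Also $\|w\|_q>0$, because $\sigma(Q)\ge2$.

*The measure $\pi$ gives an admissible plan.* By (4), $\sigma(Q\setminus X)=0$. So $\pi$-almost every curve satisfies $\gamma_0\in X$, and $\gamma_t\in X$ for almost every $t\in[0,T]$. The first property makes $\gamma$ a path in $\ell^\infty$. As $X$ is closed in $\ell^\infty$, the second then shows that $\gamma$ lies entirely in $X$.

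For these curves put $\tilde\gamma_s=\gamma_{sT}$, $s\in[0,1]$. The map $(z,\omega,T)\mapsto\tilde\gamma\in C([0,1];X)$ is Borel, because each evaluation is Borel and $X$ is separable. Let $\tilde\pi$ be the image of $\pi$ under this map. Since $\tilde\gamma$ is $T$-Lipschitz,
$$
\int_{\tilde\gamma}\psi\le\int_0^T\psi(\gamma_t)\,dt\qquad\text{for Borel }\psi\ge0 .
$$
Thus each of the three measures (1) associated with $\tilde\pi$ is at most $\sigma=w\mu$, and $\tilde\pi\in\mathcal B_q(\mu)$. Applying (2) to $\tilde\pi$ gives
$$
\int\Big(f(\gamma_T)-f(\gamma_0)-\int_0^T G(\gamma_t)\,dt\Big)d\pi\le0 .
$$
All terms are integrable, since $f,G\in L^1(\sigma)$ by Hölder's inequality.

*Contradiction.* Put $k=|\varphi-f|+|g-G|$. The function $D$ exceeds the last integrand by at most $Ak$. Therefore, by (3) and (4),
$$
c=\int D\,d\pi\le\int Ak\,d\pi=\int kw\,d\mu\le\|k\|_p\|w\|_q<\varepsilon\|w\|_q\le c,
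$$
which is impossible. ∎

### 2.3. The Lipschitz function

Take $h$ from the lemma and put $\rho=g+h$. For $x\in\ell^\infty$ define
$$
u(x)=\inf\Big\{\varphi(\gamma_0)+h(\gamma_0)+\int_0^T\rho(\gamma_t)\,dt:\ \gamma\text{ a path with }\gamma_T=x\Big\}.
\tag{5}
$$
The path with $T=0$ gives $u\le\varphi+h$. The lemma says precisely that $u\ge\varphi-h$. So $|u-\varphi|\le h$, and in particular $u$ is bounded.

Appending to a path the unit-speed segment from $x$ to $y$, or from $y$ to $x$, gives
$$
|u(y)-u(x)|\le\|y-x\|_{\ell^\infty}\int_0^1\rho\big(x+s(y-x)\big)\,ds .
\tag{6}
$$
The function $\rho$ is bounded and norm-continuous, and balls of $\ell^\infty$ are convex. Hence $u$ is Lipschitz and $\operatorname{lip}_a u\le\rho$. Restricting $u$ to $X$ and using (3), we have
$$
\|u-f\|_p<2\varepsilon,\qquad \operatorname{lip}_a u\le\rho,\qquad\|\rho-G\|_p<2\varepsilon .
\tag{7}
$$

### 2.4. Cutoff

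Now let $\mu$ be boundedly finite. Choose an open ball $B=B_R(o)$ with $\|f\mathbf 1_{X\setminus B}\|_p<\varepsilon$, and let $B'=\{d(\cdot,o)\le R+1\}$. The measure $\mu'=\mathbf 1_{B'}\mu$ is finite and $\mathcal B_q(\mu')\subset\mathcal B_q(\mu)$. So (2) holds for $\mu'$, and we obtain $u$ and $\rho$ satisfying (7) with norms in $L^p(\mu')$.

Put
$$
\eta=\min\{1,(R+1-d(\cdot,o))^+\},\qquad
e=\mathbf 1_{B'}|u-f|+\mathbf 1_{X\setminus B}|f| .
$$
Then $\eta u\in\mathrm{LIP}_{bs}(X)$, $|\eta u-f|\le e$ and $\|e\|_p<3\varepsilon$. Moreover,
$$
\operatorname{lip}_a(\eta u)\le\eta\operatorname{lip}_a u+|u|\operatorname{lip}_a\eta
\le\mathbf 1_{B'}\rho+\mathbf 1_{B'\setminus B}|u|
\le G+\mathbf 1_{B'}|\rho-G|+e .
$$
Letting $\varepsilon\to0$, we find $u_n\in\mathrm{LIP}_{bs}(X)$ such that
$$
u_n\to f\qquad\text{and}\qquad(\operatorname{lip}_a u_n-G)^+\to0\qquad\text{in }L^p .
\tag{8}
$$

### 2.5. Conclusion

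By (8), $\limsup_n\|\operatorname{lip}_a u_n\|_p\le\|G\|_p$, and along a subsequence $\operatorname{lip}_a u_n\rightharpoonup G'\le G$. So every weak upper gradient $G$ is a relaxed slope and satisfies $\mathrm{Ch}(f)\le\frac1p\|G\|_p^p$.

Conversely, every $v\in\mathrm{LIP}_{bs}(X)$ satisfies $v(\gamma_1)-v(\gamma_0)\le\int_\gamma\operatorname{lip}_a v$ on every Lipschitz curve. Thus the pair $(v,\operatorname{lip}_a v)$ satisfies (2). Since the measures (1) have densities in $L^q$, inequality (2) passes to weak limits in $L^p\times L^p$. So every relaxed slope is a weak upper gradient.

The two sets of gradients therefore coincide, and so do their minimal elements. If $\mathrm{Ch}(f)<\infty$, weak compactness and weak lower semicontinuity of the norm show that $f$ has a relaxed slope and that $\mathrm{Ch}(f)\ge\frac1p\||Df|_H\|_p^p$. This proves the equality of the spaces and the formula for $\mathrm{Ch}$.

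Finally, take $G=|Df|_W$ in (8). The weak limit $G'\le G$ is itself a weak upper gradient, so $G'=G$. Since $\limsup_n\|\operatorname{lip}_a u_n\|_p\le\|G\|_p$ and $L^p$ is uniformly convex, the convergence is strong. This proves Theorem A. ∎

## 3. Proof of Theorem B

In §2.1, use instead a linear isometric embedding $X\subset\ell^\infty$, given by a norming sequence of functionals.

By the Stone–Weierstrass theorem, functions of finitely many coordinates are uniformly dense in $C(Q)$. Choose $\varphi$ and $g$ of this kind. Replace $h$ by a slightly larger function of this kind, which preserves the conclusion of the lemma. Then $\varphi$, $g$ and $h$ depend only on the first $N$ coordinates, for some $N$.

Translating a path by a vector whose first $N$ coordinates vanish does not change its cost in (5). Hence $u=u\circ P$ and $\rho=\rho\circ P$, where $P:\ell^\infty\to\mathbb R^N\subset\ell^\infty$ is the coordinate projection.

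Let $U_j$ and $\rho_j$ be standard mollifications of $u|_{\mathbb R^N}$ and $\rho|_{\mathbb R^N}$ at scale $1/j$. Inequality (6) is preserved by convolution, so $\|dU_j\|\le\rho_j$ in the norm dual to the maximum norm. Fix $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi(0)=1$, and define the cylindrical functions
$$
v_j(x)=\chi(Px/j)\,U_j(Px),\qquad x\in X .
$$
Since $\|P\|\le1$ and $u$ is bounded,
$$
\operatorname{lip}_a v_j\le\rho_j\circ P+C/j
$$
with $C$ independent of $j$. The right side converges to $\rho$, and $v_j$ converges to $u$, pointwise and boundedly. As $\mu$ is finite, both convergences hold in $L^p$.

Together with (7), this gives (8) with cylindrical $u_n$. Cylindrical functions are bounded and Lipschitz, so §2.5 applies to them without change. ∎

## 4. Two complements

Neither complement is needed for Theorems A and B.

**The exponent $p=1$.** Sections 2.1–2.4 and the construction in §3 do not use reflexivity. They prove (8) also for $p=1$ and $q=\infty$. Compare [EB, AILP, P].

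**Test plans.** A *test plan* is a probability measure on absolutely continuous curves $[0,1]\to X$ with finite mean energy $\int\!\int_0^1|\dot\gamma_t|^q\,dt\,d\pi$, whose time marginals are all bounded by one multiple of $\mu$. The hypothesis on $f,G\in L^p$ in [AGS] is that
$$
|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma G
\tag{9}
$$
almost everywhere for every test plan. The following reparametrization, whose idea comes from [ADS], shows that this hypothesis implies (2). So our proof gives (8) under it as well.

Let $\pi\in\mathcal B_q(\mu)$, and let $r_0,r_1,b$ be finite nonnegative Borel densities of the measures (1). Let $\pi_n$ be the restriction of $\pi$ to the curves of length at most $n$ with $r_0(\gamma_0)\le n$ and $r_1(\gamma_1)\le n$.

Reparametrize each such curve by the time
$$
\tau(t)=\int_0^t\frac{|\dot\gamma_a|}{1+b(\gamma_a)}\,da\in[0,n],
$$
and extend it by constants. This gives an absolutely continuous curve $\hat\gamma:\mathbb R\to X$ that runs through $\gamma$ with speed $1+b$. It depends measurably on $\gamma$, since $\hat\gamma_r$ is the value of $\gamma$ at the time $|\{t\in[0,1]:\tau(t)<r\}|$.

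For $s,t\in[0,1]$ put $\theta_t=\hat\gamma_{(n+1)t-s}$, and let $\pi'$ be the image of $\pi_n\otimes ds$ under $(\gamma,s)\mapsto\theta$. For every $t$ and every Borel $\psi\ge0$,
$$
\int\psi(\theta_t)\,d\pi'\le\int\Big(\psi(\gamma_0)+\psi(\gamma_1)+\int_\gamma\frac{\psi}{1+b}\Big)d\pi_n\le(2n+1)\int\psi\,d\mu .
$$
Since the lengths are bounded and $b\in L^q$, we also have
$$
\int\!\!\int_0^1|\dot\theta_t|^q\,dt\,d\pi'=(n+1)^{q-1}\int\!\!\int_\gamma(1+b)^{q-1}\,d\pi_n<\infty .
$$
Thus $\pi'$ is a multiple of a test plan. Each $\theta$ has the same endpoints and line integrals as $\gamma$, so (9) holds $\pi_n$-almost everywhere for every $n$. It therefore holds $\pi$-almost everywhere, and integrating gives (2).

## References

[A] R. J. Aliaga, *Lipschitz-free spaces and purely 1-unrectifiable metric spaces*, arXiv:2606.02918.

[ADS] L. Ambrosio, S. Di Marino, G. Savaré, *On the duality between $p$-modulus and probability measures*, J. Eur. Math. Soc. 17 (2015), 1817–1853.

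[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces*, Rev. Mat. Iberoam. 29 (2013), 969–996.

[AILP] L. Ambrosio, T. Ikonen, D. Lučić, E. Pasqualetto, *Metric Sobolev spaces I: equivalence of definitions*, arXiv:2404.11190.

[B] D. Bate, *Purely unrectifiable metric spaces and perturbations of Lipschitz functions*, Acta Math. 224 (2020), 1–65.

[C] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999), 428–517.

[EB] S. Eriksson-Bique, *Density of Lipschitz functions in energy*, Calc. Var. Partial Differential Equations 62 (2023), article 60.

[LP] D. Lučić, E. Pasqualetto, *Yet another proof of the density in energy of Lipschitz functions*, Manuscripta Math. 175 (2024), 421–438; arXiv:2311.03119.

[P] E. Pasqualetto, *Smooth approximations preserving asymptotic Lipschitz bounds*, arXiv:2409.01772.

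[S] G. Savaré, *Sobolev spaces in extended metric-measure spaces*, in: New Trends on Analysis and Geometry in Metric Spaces, Springer, 2022, 117–276; arXiv:1911.04321.

[Sh] N. Shanmugalingam, *Newtonian spaces: an extension of Sobolev spaces to metric measure spaces*, Rev. Mat. Iberoam. 16 (2000), 243–279.
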